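\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sss}{{\rm S}}
\newcommand{\kk}{{\bf k}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Severi dimensions for hyperelliptic cusps via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cotterill, Lima and Martins proved that a hyperelliptic cusp of genus $g$ imposes at least $(n-1)g$ conditions on maps $\PP^1\to\PP^n$ of degree $d\geq 2g-2$, and they refined this bound for each ramification profile. We reprove their theorem by adding up the dimensions of the vector spaces that appear in three successive choices. The same count shows that every nonempty ramification stratum is irreducible and unirational, and gives its exact codimension. We also recover their reducible Severi varieties from generic cusps, in the original numerical range, by counting monomials.
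\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A rational curve in $\PP^n$ is given by $n+1$ polynomials, and a basic question about a curve singularity is how many conditions it imposes on them. For a node the answer is $n-2$. For a unibranch singularity, or {\it cusp}, the vanishing orders of the polynomials account for only some of the conditions. The rest come from multiplication in the local ring, and they are nonlinear.

\medskip
In the plane, Severi varieties are irreducible by a theorem of Harris \cite{H}. In higher dimension, Cotterill, Feital and Martins \cite{CFM} found families of unicuspidal rational curves that are larger than the nodal family of the same degree and arithmetic genus. Cotterill, Lima and Martins \cite{CLM} then found such families for every $n\geq 3$. Their main dimension estimate, \cite[Thm.~2.1]{CLM}, concerns {\it hyperelliptic} cusps, those of multiplicity two. It bounds the codimension of each ramification stratum when $n\leq 2g$ and $d\geq\max(n,2g-2)$, and states that a hyperelliptic cusp of genus $g$ imposes at least $(n-1)g$ conditions. The proof separates the conditions into two kinds, builds those of the second kind by a doubly indexed recursion, and checks that they are independent. With Reis, the same authors later showed that $(n-1)g$ is the exact codimension when $n\leq 2g\leq d$ \cite[Thm.~2.1]{CLMR}. There a further recursion, indexed by partitions, certifies that no condition was missed.

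\medskip
In this paper we count parameters instead of equations. Given $f=(f_0,\dots,f_n)$, we work modulo $t^{d+2}$ and choose first the ratio $f_1/f_0$, then the other ratios $f_i/f_0$, and {\it last} the denominator $f_0$. In this order, each choice lies in a vector space of known dimension, and the theorem follows by adding these dimensions. The argument needs no recursion and no division into cases, and it does not use the hypothesis $n\leq 2g$. Since the choices can be read backwards, it also yields the exact codimension.

\subsection{Conventions}
Our notation follows \cite{CLM}, and the ground field is $\C$. Let $M^n_d$ be the space of $(n+1)$-tuples $f=(f_0,\dots,f_n)$ of linearly independent binary forms of degree $d$ without a common zero. It has dimension $(n+1)(d+1)$, and $G:={\rm GL}_2\times{\rm GL}_{n+1}$ acts on it by changes of coordinates. We write the $f_i$ as polynomials of degree at most $d$ in an affine coordinate $t$. The locus $M^n_{d,g}$ consists of those maps $f:\PP^1\to\PP^n$ that are birational onto a curve of arithmetic genus $g\geq 1$. The codimension of a locus means that of its largest component.

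\medskip
If the image of $f$ has a cusp at $f(0)$, the complete local ring there is a subring of $\C[[t]]$. The orders of its nonzero elements form the {\it value semigroup} $\sss$. The elements of $\N\setminus\sss$ are the {\it gaps}, and their number is the {\it genus} of the cusp. The orders $0=k_0<k_1<\dots<k_n$ at $t=0$ of nonzero linear combinations of the $f_i$ form the {\it ramification profile} $\kk$. In coordinates with $\ord f_i=k_i$, the complete local ring is $\C[[f_1/f_0,\dots,f_n/f_0]]$. So every $k_i$ lies in $\sss$, and $k_1$ is the least positive element of $\sss$, the {\it multiplicity}. We write $M^n_{d,g;\sss}\subset M^n_{d,g}$ for the locus where the only singularity of the image is a cusp with semigroup $\sss$, and $M^n_{d,g;\sss,\kk}$ for its stratum with profile $\kk$.

\subsection{Roadmap}
Section~\ref{hyp} opens with Theorem~\ref{main}, which contains \cite[Thm.~2.1]{CLM}. Its proof depends on nothing beyond the conventions above. The remaining results are supplements. Proposition~\ref{exact} shows that our bound is an equality for every nonempty stratum. In Section~\ref{gen}, Theorem~\ref{excess} recovers the reducibility results \cite[Cors.~3.15 and 3.17]{CLM}. We do not treat the $\gamma$-hyperelliptic estimates of \cite{CLM}, or its conjecture for arbitrary semigroups.

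\subsection{Acknowledgements}
Several ingredients are borrowed. The expansion of the local ring of a double point in powers of one element of order two is classical. It appears, for example, in \cite[Sec.~2]{AM}, and it underlies the recursion of \cite{CLM}. The reduction to a fixed point and an adapted basis is also used in \cite{CLM}. The linear conditions that we impose on the denominator are the usual ones of simultaneous Pad\'e approximation. In Section~\ref{gen}, the examples and the comparison with nodal curves come from \cite{CFM,CLM}. Lemma~\ref{monomials} is a standard Hilbert function estimate; for generic cusps in $\C^3$, a weaker bound of the same shape is used for the same purpose in \cite[Sec.~2.1]{CKC}.

\section{Counting parameters for hyperelliptic cusps}\label{hyp}

Throughout this section $\sss=\langle 2,2g+1\rangle$, whose gaps are $1,3,\dots,2g-1$. We set $\VV:=M^n_{d,g;\sss}$ and $\VV_\kk:=M^n_{d,g;\sss,\kk}$, and
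\[
\nu(k):=\#\{s\in\sss : s<k\}.
\]

\begin{thm}\label{main}
Suppose that $d\geq 2g-2$ and $\VV_\kk\neq\emptyset$. Then
\begin{equation}\label{bound}
\cod(\VV_\kk,M^n_d)\geq (n-1)g+\sum_{i=2}^n\big(\nu(k_i)-i\big).
\end{equation}
In particular,
\[
\cod(\VV_\kk,M^n_d)\geq (n-1)g+\sum_{i=2}^n\Big(\frac{k_i}{2}-i\Big)
\quad\text{and}\quad
\cod(\VV,M^n_d)\geq (n-1)g.
\]
\end{thm}

\begin{rem}
The last two inequalities are the conclusions of \cite[Thm.~2.1]{CLM}. The hypothesis $d\geq 2g-2$ says exactly that every gap is visible modulo $t^{d+2}$.
\end{rem}

\begin{proof}
A map in $\VV_\kk$ determines a point of $\PP^1$, namely the preimage of its cusp, and a complete flag of linear forms on $\C^{n+1}$, given by order of vanishing at that point. The group $G$ preserves $\VV_\kk$ and is transitive on pairs consisting of a point and a flag. Hence
\begin{equation}\label{flag}
\dim\VV_\kk=\dim Z_\kk+1+\binom{n+1}{2},
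\end{equation}
where $Z_\kk\subset\VV_\kk$ consists of the maps with cusp at $t=0$ and $\ord f_i=k_i$ for all $i$.

\medskip
Let $A:=\C[t]/(t^{d+2})$. For $f\in Z_\kk$, put $y_i:=f_i/f_0\in A$. Since $\deg f_i\leq d$, the equalities $f_i=f_0y_i$ in $A$ recover $f$ from $(y_1,\dots,y_n,f_0)$. We choose these data in order.

\medskip
\noindent{\bf (i)} The element $x:=y_1$ has order $2$. It lies in $t^2A$, which has dimension $d$.

\medskip
\noindent{\bf (ii)} The image of the local ring in $A$ is a subalgebra whose set of orders is $\sss\cap[0,d+1]$. It contains $x$. It also contains $t^{2g}A$, because it has an element of each order $s$ with $2g\leq s\leq d+1$. It therefore contains
\begin{equation}\label{basis}
1,\ x,\ \dots,\ x^{g-1}\qquad\text{and}\qquad t^s\quad(2g\leq s\leq d+1).
\end{equation}
This list has one element of each order, so it is a basis. For $i\geq 2$, it follows that $y_i$ lies in the span $L_i(x)$ of the elements \eqref{basis} of order at least $k_i$. This space depends on $x$ alone. As all $g$ gaps lie in $[0,d+1]$, its dimension is $d+2-g-\nu(k_i)$.

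\medskip
\noindent{\bf (iii)} For $a,b\in A$, let $\langle a,b\rangle$ be the coefficient of $t^{d+1}$ in $ab$. This pairing is perfect, with $t^j$ dual to $t^{d+1-j}$. Since $\deg f_i\leq d$, we have $\langle f_0,y_i\rangle=0$ for $i=0,\dots,n$. The $y_i$ have distinct orders, so they are linearly independent. Thus $f_0$ lies in their orthogonal complement, which has dimension $(d+2)-(n+1)$.

\medskip
Adding the three contributions, we obtain
\begin{equation}\label{sum}
\dim Z_\kk\leq 2d+\sum_{i=2}^n\big(d+1-g-\nu(k_i)\big).
\end{equation}
Since $1+\binom{n+1}{2}=2+\sum_{i=2}^n i$, equation \eqref{flag} now gives
\[
\dim\VV_\kk\leq (n+1)(d+1)-\sum_{i=2}^n\big(g+\nu(k_i)-i\big),
\]
which is \eqref{bound}. Finally, $\nu(k_i)\geq k_i/2$ because $\sss$ contains the even natural numbers, and $\nu(k_i)\geq i$ because $\sss$ contains $k_0,\dots,k_{i-1}$. As $\VV$ is a finite union of strata $\VV_\kk$, the last two inequalities follow.
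\end{proof}

\begin{ex}
Take $n=2$, $g=3$ and $d=2g-2=4$, so that $\kk=(0,2,4)$ and $A=\C[t]/(t^6)$. There are four parameters for $x$, one for $y_2=cx^2$, and three for $f_0$. With the point and the flag this makes $12$, while $\dim M^2_4=15$. For instance, if $x=t^2+t^5$ and $y_2=t^4$, we may take $f_0=1-t^3$. The result is the quartic $(1-t^3,t^2,t^4)$, whose cusp has semigroup $\langle 2,7\rangle$.

\medskip
This case shows why the denominator is chosen last. The polynomial $f_2$ is necessarily a multiple of $t^4$, so the condition coming from the gap $5$ cannot be solved for a coefficient of $f_2$. It constrains $f_0$ and $f_1$ instead. Step (iii) takes care of this automatically.
\end{ex}

We now reverse the three choices.

\begin{prop}\label{exact}
Suppose that $d\geq 2g-2$. Every nonempty stratum $\VV_\kk$ is irreducible and unirational, and equality holds in \eqref{bound}. If $\VV$ is nonempty, it is irreducible of codimension $(n-1)g$.
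\end{prop}

\begin{proof}
For $f\in M^n_d$, let $\delta(f)$ be the length of the cokernel of $\OO_{\PP^n}\to f_*\OO_{\PP^1}$. It is the arithmetic genus of the image if $f$ is birational onto its image, and is infinite otherwise. The universal map $\PP^1\times M^n_d\to\PP^n\times M^n_d$ is finite, so these cokernels are the fibres of a single coherent sheaf on $\PP^n\times M^n_d$. By semicontinuity, the condition $\delta(f)\leq g$ is open.

\medskip
Let $T$ be the set of $(y_1,\dots,y_n,u)\in A^{n+1}$ such that $\ord y_1=2$; $y_i\in L_i(y_1)$ for $i\geq 2$; the elements $y_0:=1,y_1,\dots,y_n$ are linearly independent; and $u$ is orthogonal to all of them. Use as coordinates the coefficients of $y_1$, together with those of $y_2,\dots,y_n$ with respect to \eqref{basis}. Then $T$ is a vector bundle of rank $d+1-n$ over an open subset of an affine space. If nonempty, it is thus an irreducible rational variety whose dimension is the right-hand side of \eqref{sum}.

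\medskip
At a point of $T$, each product $uy_i$ is represented by a polynomial $f_i$ of degree at most $d$. Let $T^\circ\subset T$ be the open set on which $u(0)\neq 0$, $f\in M^n_d$ and $\delta(f)\leq g$. On $T^\circ$ the assignment $(y,u)\mapsto f$ is injective. Moreover, as $d+2\geq 2g$, every $f_i/f_0$ lies in the ring
\[
\C[f_1/f_0]+t^{2g}\C[[t]],
\]
whose semigroup is $\sss$. So the semigroup of the branch at $t=0$ is contained in $\sss$, and this branch alone contributes at least $g$ to $\delta(f)$. A further gap, a second branch through $f(0)$, or a second singular point would force $\delta(f)>g$. Hence $f\in\VV$, with its cusp at $t=0$.

\medskip
Together with the proof of Theorem~\ref{main}, this shows that $Z_\kk$ is the bijective image of the open subset $T'\subset T^\circ$ on which $\ord y_i=k_i$ for all $i$. The assertions about $\VV_\kk=G\cdot Z_\kk$ follow from this and \eqref{flag}.

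\medskip
Finally, suppose $\VV\neq\emptyset$, and let $\kk$ consist of the first $n+1$ elements of $\sss$. Every profile is termwise at least $\kk$, so by steps (i)--(iii) the map $G\times T^\circ\to\VV$ is surjective. Thus $\VV$ is irreducible. The subset $T'$ is defined by the nonvanishing of certain coordinates, so it is dense in $T^\circ$. Therefore $\VV_\kk$ is dense in $\VV$, and its codimension is $(n-1)g$ because $\nu(k_i)=i$.
\end{proof}

\begin{rem}
For $g\leq 7$, exactness and unirationality are treated by computer in \cite[Prop.~2.5]{CLM}. For $d\geq 2g$ and $\kk=(0,2,\dots,2n)$ they are proved in \cite[Sec.~2]{CLMR}, where the formula for the other profiles with $k_n<2g$ is stated as an expectation. Nonemptiness does have to be assumed: when $n=2$, for instance, it forces $g=\binom{d-1}{2}$.
\end{rem}

\section{Counting monomials for generic cusps}\label{gen}

To obtain a family larger than the nodal one, it is enough to find cusps whose genus is large compared with their ramification. In \cite{CLM} the genus is estimated by locating gaps. Here we only count them.

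\begin{lemma}\label{monomials}
A cusp in $\C^n$ of multiplicity $\mu$ has genus $g\geq j\mu-\binom{n+j-1}{n}$ for every $j\geq 1$.
\end{lemma}

\begin{proof}
Modulo $t^{j\mu}$, the local ring is spanned by the $\binom{n+j-1}{n}$ monomials of degree less than $j$ in the coordinates. So at most that many of the integers $0,\dots,j\mu-1$ lie in the semigroup.
\end{proof}

We also need a routine general position statement.

\begin{lemma}\label{position}
Let $n\geq 3$, let $D$ be an effective divisor of degree $N$ on $\PP^1$, and let $d\geq N+n$. Fix $n+1$ sections of $\OO(d)|_D$ without a common zero. A general tuple $f$ extending them lies in $M^n_d$, is an immersion outside $D$, and satisfies $f(p)\neq f(q)$ whenever $p\notin D$ and $q\neq p$.
\end{lemma}

\begin{proof}
To each $f_i$ we may add the equation of $D$ times any form of degree $d-N\geq n$. So the $f_i$ are linearly independent in general. For distinct $p,q\notin D$, the pair of vectors $f(p),f(q)\in\C^{n+1}$ can be prescribed at will, as can the pair $f(p),f'(p)$. For $q\in D$, the vector $f(q)$ is fixed and nonzero while $f(p)$ is arbitrary. In each case linear dependence of the pair has codimension $n\geq 3$, and the points vary in at most two dimensions.
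\end{proof}

Now fix $n\geq 3$ and $k_i:=2m+2i-2$ for $i=1,\dots,n$. Let $\sss_{\rm gen}$ be the semigroup of $\C[[y_1,\dots,y_n]]$ for general series $y_i=t^{k_i}+\cdots$. Here ``general'' is an open condition on the $y_i$ modulo a fixed power $t^N$. Indeed, the number of semigroup elements below $j$ is the rank of the family of monomials in the $y_i$ modulo $t^j$, which is constant on a dense open set. Only finitely many $j$ matter, since in general $\ord(y_2^2-y_1y_3)=4m+5$, and $\langle 2m,2m+2,4m+5\rangle$ contains all large integers.

\begin{thm}\label{excess}
Suppose that $n=3$ and $m\geq 9$, or that $n\geq 4$ and $m>\frac76n+\frac{26}{9}$. Let $g$ be the genus of $\sss_{\rm gen}$. Then for $d\gg g$ we have
\[
\cod(M^n_{d,g;\sss_{\rm gen}},M^n_d)<(n-2)g,
\]
and $M^n_{d,g}$ is reducible.
\end{thm}

\begin{proof}
Take $N>k_n$ as above. By Lemma~\ref{position} with $D=N\cdot[0]$, a general tuple with $\ord f_0=0$ and $\ord f_i=k_i$ belongs to $M^n_{d,g;\sss_{\rm gen}}$. These tuples have $\sum_{i=0}^n(d+1-k_i)$ parameters. Varying the point and the flag as in \eqref{flag}, we see that the codimension is at most
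\[
r:=\sum_{i=1}^n(k_i-i)-1=2mn+\frac{n(n-3)}{2}-1.
\]
Lemma~\ref{monomials}, with $\mu=2m$, gives the following estimates.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
n & \text{hypothesis} & j & g\geq & (n-2)g-r\geq\\ \hline
3 & m\geq 9 & 5 & 10m-35 & 4m-34\\
4 & m\geq 8 & 3 & 6m-15 & 4m-31\\
5 & m\geq 9 & 3 & 6m-21 & 8m-67\\
\geq 6 & m>\frac{21n+52}{18} & 2 & 4m-n-1 & (2n-8)m-\frac{3n^2-5n-6}{2}
\end{array}
\]
The first three entries of the last column are positive. The fourth exceeds $(15n^2-19n-362)/18$, which is positive for $n\geq 6$. Hence $r<(n-2)g$.

\medskip
On the other hand, the maps whose images have only nodes form an open subset of $M^n_{d,g}$. This subset is nonempty by Lemma~\ref{position}, applied with values and first derivatives prescribed at $g$ pairs of points. Its codimension is at least $(n-2)g$: the values of $f$ at $2g$ given points are independent, identifying them in pairs imposes $ng$ conditions, and the points have $2g$ parameters. So this open subset is not dense, and $M^n_{d,g}$ is reducible.
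\end{proof}

\end{document}
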